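\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\HG}{HG}
\newcommand{\Ee}{\mathbb E}

\title{A Short Proof of the Sublinear Bound for Hat Guessing\\ on Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A player stands at each vertex of a graph and must guess the colour of their own hat from the hats on the neighbouring vertices. The hat-guessing number $\HG$ is the greatest number of colours with which the players can make sure that somebody is right. Ran\dj elovi\'c recently proved that $\HG(K_{m,n})\le(1+o(1))m/\log\log(m/\log n)$ when $m\le n$ and $\log n=o(m)$. We give a short proof of this theorem, including its lower-order terms, by an extremal choice and one averaging step. We also show that the bound is asymptotically sharp when $n\ge m^{2+\delta}$ for a fixed $\delta>0$.
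\end{abstract}

\section{Introduction}

Place a player at every vertex of a graph $G$, and give each player a hat in one of $q$ colours. The players see only the hats of their neighbours. Following rules fixed in advance, they all name a colour at the same moment. Their strategy is \emph{winning} if, for every assignment of hats, some player names the colour of their own hat. The \emph{hat-guessing number} $\HG(G)$ is the greatest $q$ that admits a winning strategy.

The study of this game on graphs goes back to Butler, Hajiaghayi, Kleinberg and Leighton \cite{butler}, who proved that $\HG(K_{n,n})$ is unbounded. The upper bound $\HG(K_{m,n})\le\min\{m,n\}+1$ is due to Gadouleau and Georgiou \cite{gadouleau}, and the lower bound $\HG(K_{n,n})\ge n^{1/2-o(1)}$ to Alon, Ben-Eliezer, Shangguan and Tamo \cite{alon}. He, Ido and Przybocki \cite{he} conjectured that $\HG(K_{n,n})\le n$ for $n\ge3$. Ran\dj elovi\'c \cite{rand} confirmed this for large $n$ by proving the following much stronger result. We use natural logarithms throughout.

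\begin{theorem}[\cite{rand}, Theorem 1]\label{main}
Suppose that $m\to\infty$, $m\le n$ and $\log n=o(m)$, and put $A=\log\log(m/\log(2n))$. Once $m$ is large enough,
\begin{equation}\label{fine}
 \HG(K_{m,n})<\frac{m}{A-\log A-\log\log A-3}.
\end{equation}
In particular, $\HG(K_{m,n})\le(1+o(1))\,m/\log\log(m/\log n)$.
\end{theorem}

Our purpose is to give a simpler proof. It also allows the $3$ in \eqref{fine} to be replaced by any constant greater than $\log2$.

The proof in \cite{rand} splits the smaller part into blocks and gives all the players in a block the same colour. We keep this idea. That proof then estimates the number and the sizes of the sets of assignments that defeat the smaller part, draws a random set meeting all of them, and bounds the probability that a guessing function is surjective on the random set. Our proof needs no random set, tail estimate or union bound. We also pad the guesses of each block, so that the sets in question become boxes of a single size and can be counted exactly.

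The idea is as follows. Keep a list of permitted colours for each player in the larger part. Show these players one random assignment on the smaller part, and strike their guesses from their lists. On average this rules out a fixed proportion of the boxes, and it shortens the lists only slightly. We choose the lists that best balance these two effects, and find that one of them must be a single colour. Comparing them with the original lists gives the theorem. Potential functions of this kind are in the tradition of Erd\H{o}s and Selfridge \cite{es}, and ours resembles the one used by Young \cite{young} for mixed packing and covering.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{main}. In Section~\ref{sec:sharp}, which is not needed for that proof, we give a matching lower bound for unbalanced graphs.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We refer to the parts of sizes $m$ and $n$ as the left and the right, and write $Q$ for the set of $q$ colours. A winning strategy yields one for any smaller set of colours, by replacing unavailable guesses arbitrarily. So $\HG(K_{m,n})<q$ whenever the players cannot win with $q$ colours. The theorem will follow from a single inequality.

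\begin{lemma}\label{key}
Let $n\ge2$, and let $g,k,q$ be positive integers with $m\le gk$ and $k<q$. If the players on $K_{m,n}$ can win with $q$ colours, then
\begin{equation}\label{ineq}
 \left(1-\frac kq\right)^{g}\log\frac{q}{4e\log(2n)}\le\frac{2g}{q}\log\binom qk.
\end{equation}
\end{lemma}

\begin{proof}
Fix a winning strategy. Split the left into $g$ blocks of at most $k$ players, and give all the players in a block the same colour. The hats on the left are then described by a point $x\in Q^g$. Write $f_i(x)$ for the guess of the $i$-th player on the right.

A \emph{box} is a product of $g$ subsets of $Q$, each of size $q-k$. There are $\binom qk^g$ boxes, and each has density $\varepsilon=(1-k/q)^g$ in $Q^g$. When the hats on the right are $y\in Q^n$, each block guesses at most $k$ colours, so we can fix a box $B(y)$ on which every player on the left is wrong. As the strategy is winning,
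\begin{equation}\label{win}
 x\in B(y)\quad\Longrightarrow\quad f_i(x)=y_i\ \text{ for some }i.
\end{equation}

Call a colour \emph{rare} for $i$ if $f_i$ takes it on at most a $2/q$ fraction of $Q^g$. For each $i$, at least $q/2$ colours are rare. Put $r=\log(2n)\ge1$. Consider all products $L=L_1\times\dots\times L_n$ in which $L_i$ is a nonempty list of colours rare for $i$, and define
\[
 b(L)=\bigl|\{B(y):y\in L\}\bigr|,\qquad w(L)=\sum_{i=1}^n\bigl(|L_i|+r\bigr)^{-r}.
\]
Thus $b(L)$ counts the boxes still in use, and $w(L)$ is large when some list is short. Choose $L$ to minimise
\[
 \Phi(L)=\frac1\varepsilon\log b(L)+\frac q{2r}\log w(L).
\]

We claim that some $L_i$ has just one element. Otherwise, pick $x\in Q^g$ uniformly at random, and form $L'$ by deleting $f_i(x)$ from $L_i$ whenever it is present. All the lists remain nonempty. By \eqref{win}, no box containing $x$ is counted by $b(L')$, and so
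\[
 \Ee\,b(L')\le(1-\varepsilon)\,b(L).
\]
A list of size $\ell$ loses an element with probability at most $2\ell/q$. If it does, its term in $w$ is multiplied by $(1-\frac1{\ell+r})^{-r}$, which is at most $(1-\frac r{\ell+r})^{-1}=1+r/\ell$ by Bernoulli's inequality. Hence
\[
 \Ee\,w(L')\le(1+2r/q)\,w(L).
\]
Since the logarithm is concave,
\[
 \Ee\,\Phi(L')-\Phi(L)\le\frac1\varepsilon\log(1-\varepsilon)+\frac q{2r}\log\left(1+\frac{2r}q\right)<-1+1=0.
\]
This contradicts the choice of $L$ and proves the claim.

By the claim, $w(L)\ge(1+r)^{-r}\ge(2r)^{-r}$, and of course $b(L)\ge1$. The full lists of rare colours form a product $L^*$ with $w(L^*)\le n(q/2)^{-r}\le(2e/q)^r$. Therefore
\[
 -\frac q2\log(2r)\le\Phi(L)\le\Phi(L^*)\le\frac g\varepsilon\log\binom qk+\frac q2\log\frac{2e}q,
\]
which rearranges to \eqref{ineq}.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{main}]
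Fix a constant $c>\log2$, for instance $c=3$, and put
\[
 T=A-\log A-\log\log A-c,\qquad q=\lceil m/T\rceil,\qquad g=\lceil A^2\log A\rceil,\qquad k=\lceil m/g\rceil.
\]
The hypotheses give $A\to\infty$ and $A\le\log\log m$. Thus $T\sim A$, $m/q=T+o(1)$ and $g=o(q)$. As $m\le gk<m+g$, we get $gk/q=T+o(1)$, and hence $k/q\sim1/(A\log A)$. In particular, $k<q$ for large $m$, and $g(k/q)^2\to0$. Consequently,
\[
 \left(1-\frac kq\right)^g\sim e^{-T}
 \qquad\text{and}\qquad
 \log\frac q{4e\log(2n)}=e^A-\log\frac{4em}q\sim e^A.
\]
So the left side of \eqref{ineq} is asymptotic to $e^{A-T}=e^cA\log A$. Since $\binom qk\le(eq/k)^k$, the right side is at most
\[
 \frac{2gk}q\log\frac{eq}k\sim2A\log A.
\]
As $e^c>2$, inequality \eqref{ineq} fails for large $m$. Lemma~\ref{key} now gives $\HG(K_{m,n})\le q-1<m/T$, which proves \eqref{fine}. The last assertion holds because $T\sim A\sim\log\log(m/\log n)$.
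\end{proof}

\section{Sharpness of the bound and related questions}\label{sec:sharp}

It is shown in \cite[Section~4]{rand} that the sampling method of that paper cannot improve the leading term of Theorem~\ref{main}. For sufficiently unbalanced graphs, no method can. To see this, we combine the random guessing functions of \cite{alon} with the greedy argument of \cite[Lemma~16]{rand}.

\begin{proposition}\label{sharp}
Fix $\delta>0$, and add the assumption $n\ge m^{2+\delta}$ to those of Theorem~\ref{main}. Then $\HG(K_{m,n})\ge\lfloor m/(A+2)\rfloor$ for large $m$, and hence
\[
 \HG(K_{m,n})=(1+o(1))\frac m{\log\log(m/\log n)}.
\]
\end{proposition}

\begin{proof}
Put $q=\lfloor m/(A+2)\rfloor$ and $s=q+\lceil qe^A\rceil$, so that $s\le qe^{A+1}$ for large $m$.

We first bound the probability $P$ that $s$ independent uniform colours include all of $Q$. Let $J\le q-1$ be the number of colours missing from the first $s-q$ of them. Then $\Ee J\le q\exp(-e^A)=(q/m)\log(2n)$. Given $J=j$, the probability that each missing colour occurs exactly once among the last $q$ is
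\[
 \frac{q!}{(q-j)!}\cdot\frac{(q-j)^{q-j}}{q^q}=\prod_{h=q-j}^{q-1}\left(\frac h{h+1}\right)^h\ge e^{-j}.
\]
By convexity, $P\ge e^{-\Ee J}\ge(2n)^{-q/m}=n^{-o(1)}$.

Choose the guessing functions $f_1,\dots,f_n:Q^m\to Q$ of the players on the right independently and uniformly. The expected number of $s$-subsets of $Q^m$ on which no $f_i$ is surjective is at most $q^{ms}e^{-nP}$. This is less than $1$ for large $m$, because $ms\log q=O(m^2\log^2m)$ and $nP\ge m^{2+\delta-o(1)}$. Fix functions for which there is no such subset. For each $y\in Q^n$, the set $X_y=\{x:f_i(x)\ne y_i\text{ for all }i\}$ then has fewer than $s$ points.

On seeing $y$, the players on the left cover $X_y$ as follows, where a point is \emph{covered} if it agrees with some player's guess in that player's coordinate. Each of the first $m-q$ players in turn names the colour that covers the most points not yet covered. This leaves at most
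\[
 s(1-1/q)^{m-q}\le qe^{A+2-m/q}\le q
\]
points, and the last $q$ players cover one each. So whenever all the players on the right are wrong, some player on the left is right.
\end{proof}

Alon, Ben-Eliezer, Shangguan and Tamo \cite[Section~4.1]{alon} asked whether $\HG(K_{m,n})\ge q$ is possible with $n$ polynomial in $q$ and $m=o(q\log q)$, or even $m=O(q)$. Proposition~\ref{sharp} shows that $n=q^3$ and $m=\lceil q(\log\log q+3)\rceil$ suffice for large $q$, while Theorem~\ref{main} excludes $m=O(q)$.

Proposition~\ref{sharp} does not apply to balanced graphs. In particular, the question from \cite{rand} of whether $\HG(K_{n,n})=O(n^{1-\eta})$ for some $\eta>0$ is not settled here.

\end{document}
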